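# A sum-of-squares proof of the convergence of polaron states in the classical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconi, Olgiati and Rougerie proved that approximate ground states of a regularized polaron in a decaying potential converge, at strong coupling, to mixtures of Pekar minimizers. We give a short self-contained proof. Conditioning on finitely many field coordinates turns the state into a random wave function of the particle. The energy is then the mean Pekar energy of this wave function plus a sum of squares, up to two explicit errors. The limiting measure is a limit of the laws of these random wave functions. We also show that the binding condition under which the theorem holds is necessary.

## 1. The theorem

### 1.1 Setting

Let $d\ge1$ and $L^2=L^2(\mathbb R^d)$. Inner products are antilinear in the first argument. Let $\mathcal F$ be the bosonic Fock space over $L^2$. For $\alpha\ge1$, let $a(f)$ and $a^\dagger(f)$ be $\alpha^{-1}$ times the usual annihilation and creation operators, so that
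$$[a(f),a^\dagger(g)]=\alpha^{-2}\langle f,g\rangle .$$
Let $\mathcal N$ be $\alpha^{-2}$ times the number operator.

Throughout, $v\in L^2$ and $V\in L^\infty(\mathbb R^d)$ are real-valued, and $V(x)\to0$ as $|x|\to\infty$. Put $v_x(y)=v(x-y)$. On $L^2\otimes\mathcal F$ consider
$$H_\alpha^V=-\Delta_x+V(x)+\mathcal N+a(v_x)+a^\dagger(v_x),\qquad E_\alpha=\inf\sigma(H^V_\alpha).$$
The form domain $\mathcal Q$ of $H_\alpha^V$ is that of $-\Delta_x+\mathcal N$. All expectation values are understood as quadratic forms on $\mathcal Q$.

Let $S$ be the unit sphere of $L^2$, with the norm topology. For $\psi\in S$ define the classical field and the Pekar energy by
$$u_\psi=-\int|\psi(x)|^2\,v_x\,dx,\qquad \mathcal E_V(\psi)=\|\nabla\psi\|^2+\langle\psi,V\psi\rangle-\|u_\psi\|^2,$$
with $\mathcal E_V(\psi)=+\infty$ if $\psi\notin H^1$. Put
$$e_V=\inf_S\mathcal E_V,\qquad \mathcal M=\{\psi\in S:\mathcal E_V(\psi)=e_V\}.$$
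We write $\mathcal E_0$ and $e_0$ when the potential is zero.

The function $u_\psi$ is real, $\|u_\psi\|\le\|v\|$, and $\|u_\psi-u_{\psi'}\|\le2\|v\|\|\psi-\psi'\|$. Hence $\mathcal E_V$ is lower semicontinuous on $S$, and
$$\mathcal E_V(\psi)\ge\|\nabla\psi\|^2-\|V\|_\infty-\|v\|^2. \tag{1}$$

The coherent state $\xi(u)=e^{\alpha^2(a^\dagger(u)-a(u))}|0\rangle$ satisfies $a(f)\xi(u)=\langle f,u\rangle\xi(u)$. So the trial state $\psi\otimes\xi(u_\psi)$ has energy $\mathcal E_V(\psi)$. Also, $\mathcal E_V(\psi(\cdot-y))\to\mathcal E_0(\psi)$ as $|y|\to\infty$. These two facts give
$$E_\alpha\le e_V\le e_0. \tag{2}$$

### 1.2 Statement

**Theorem 1.** *Assume $e_V<e_0$. Let $\alpha\to\infty$ along a sequence, and let $\Psi_\alpha\in\mathcal Q$ be unit vectors with*
$$\langle\Psi_\alpha,H^V_\alpha\Psi_\alpha\rangle\le E_\alpha+o(1). \tag{3}$$
*Then $\mathcal M\neq\emptyset$, and there is a Borel probability measure $P$ on $\mathcal M$ such that, along one subsequence,*
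$$\big\langle\Psi_\alpha,\,A\otimes a^\dagger(g_1)\cdots a^\dagger(g_\ell)\,a(f_1)\cdots a(f_k)\,\Psi_\alpha\big\rangle\longrightarrow\int_{\mathcal M}\langle\psi,A\psi\rangle\prod_{i=1}^k\langle f_i,u_\psi\rangle\prod_{i=1}^\ell\langle u_\psi,g_i\rangle\,dP(\psi) \tag{4}$$
*for all $k,\ell\ge0$ with $k+\ell\le2$, all bounded operators $A$ on $L^2$, and all $f_i,g_i\in L^2$.*

This is the main theorem of Falconi, Olgiati and Rougerie [FOR, Theorem 2.3], in the more general form given in their fifth comment after it. Our wording differs from theirs in three places.

1. **The hypothesis.** Their theorem is stated for $V<0$. They derive $e_V<e_0$ by using a minimizer of $\mathcal E_0$ as a trial state, and they note that this inequality is all they need. For weak coupling such a minimizer need not exist, and $V<0$ alone does not imply the conclusion. Section 5 shows that the conclusion fails whenever $e_V=e_0$. Thus Theorem 1 covers every pair $(V,v)$ for which the conclusion is true.

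2. **The normalization.** Their formula has a factor $\sqrt{k!\,\ell!}$ on the left. It equals $1$ unless $(k,\ell)$ is $(2,0)$ or $(0,2)$, and in those cases it must be deleted. Indeed, for $\psi\in\mathcal M$, the observables $a(u_\psi)^2$ and $a^\dagger(u_\psi)a(u_\psi)$ both have expectation $\|u_\psi\|^4$ in $\psi\otimes\xi(u_\psi)$, and they have the same right side in (4).

3. **The field.** They write $u_\psi=-v*|\psi|^2$, which agrees with our formula for even $v$. In general $v$ must be reflected, as it is at the end of their proof.

### 1.3 Previous work, and what is new

For the Fröhlich polaron, convergence of the ground state energy to the Pekar energy is due to Donsker and Varadhan [DV]. Lieb and Thomas [LT] gave a short operator proof. When the Pekar minimizer is unique up to symmetries, information on states can be obtained by perturbing the Hamiltonian and differentiating the energy; see Ghanta [G] and Lieb and Seiringer [LS]. Without uniqueness, Correggi, Falconi and Olivieri [CFO] proved convergence of states for confined particles, using quasi-classical Wigner measures.

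For decaying potentials, the only proof I know is that of [FOR]. It has three main components:

- a localization of states in Fock space, with a concentration-compactness argument for the interaction (their Section 3);
- a quantum de Finetti theorem for composite systems, built on [AN, LNR], in which the limiting particle states may be non-normal (their Section 4);
- a study of the Pekar functional on mixed and non-normal states, which uses the existence of minimizers and the simplicity of Schrödinger ground states (their Section 5).

**The new contribution is a proof that needs none of these.** It rests on one exact identity for the conditional wave function of the particle (Lemma 2), used twice. The first use shows that the particle does not escape. The second gives both the measure $P$ and the behaviour of the field. Convergence of the energy and existence of Pekar minimizers are consequences of the proof.

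The only compactness results used are Rellich's theorem and Prokhorov's theorem. The latter says that a tight sequence of Borel probability measures on a metric space has a weakly convergent subsequence [B, Theorem 5.1]. We also use the portmanteau theorem in the following form: if $P_\alpha\to P$ weakly, then $\int F\,dP\le\liminf\int F\,dP_\alpha$ for every lower semicontinuous $F$ that is bounded below.

Several ingredients are borrowed. The sliding localization of the particle and the reduction to finitely many modes come from [LT]. Frank and Seiringer [FS] use position coordinates for finitely many modes to bound the energy from below; see also [S, Section 2]. There the particle is minimized out, whereas we keep its conditional wave function and all the remainders. Conditional wave functions are familiar in other contexts [H, DGZ]. The use of $e_V<e_0$ to prevent loss of mass is as in [FOR, Section 6].

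## 2. The identity

Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2$ consisting of real functions. Put
$$a_j=a(\varphi_j),\qquad w_j(x)=\langle\varphi_j,v_x\rangle,\qquad \tau_n(x)=\sum_{j>n}w_j(x)^2=\|v\|^2-\sum_{j\le n}w_j(x)^2 .$$
The $w_j$ are real and bounded. They are continuous, because translation is continuous in $L^2$. So the $\tau_n$ are continuous and decrease pointwise to zero. By Dini's theorem,
$$0\le\tau_n\le\|v\|^2,\qquad \tau_n\to0\ \text{ uniformly on bounded sets.} \tag{5}$$
For $\Psi\in\mathcal Q$ we have the absolutely convergent expansion
$$\langle\Psi,H^V_\alpha\Psi\rangle=\langle\Psi,(-\Delta_x+V)\Psi\rangle+\sum_{j\ge1}\Big(\|a_j\Psi\|^2+2\operatorname{Re}\langle w_j\Psi,a_j\Psi\rangle\Big). \tag{6}$$

Fix $n\ge1$ and represent the first $n$ modes as harmonic oscillators. That is, map their occupation-number basis to Hermite functions on $\mathbb R^n$, and label an orthonormal basis of the Fock space of the other modes by $\mathbb N$. This identifies $\mathcal F$ with $L^2(\Omega)$, where $\Omega=\mathbb R^n\times\mathbb N$ carries the product of Lebesgue and counting measure. Writing $\omega=(q_1,\dots,q_n,m)$, we have
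$$a_j=q_j+ip_j,\qquad a_j^\dagger=q_j-ip_j,\qquad p_j=-\frac{i}{2\alpha^2}\frac{\partial}{\partial q_j}\qquad(j\le n).$$

A unit vector $\Psi\in L^2\otimes\mathcal F$ is now a function $\omega\mapsto\Psi(\omega)\in L^2$, and $\|\Psi(\omega)\|^2d\omega$ is a probability measure on $\Omega$. Let $\mathbb E$ denote the corresponding expectation. Almost surely $\Psi(\omega)\ne0$, so we can define the random vectors
$$\psi_\omega=\frac{\Psi(\omega)}{\|\Psi(\omega)\|}\in S,\qquad u_\omega=u_{\psi_\omega},\qquad z_\omega=\sum_{j\le n}q_j\varphi_j .$$
Here $z_\omega$ is the observed field, $\psi_\omega$ is the conditional wave function of the particle, and $u_\omega$ is the classical field generated by $\psi_\omega$.

Scalar random variables act on $\Psi$ by multiplication. If $X,Y$ are square-integrable random variables and $A$ is a bounded operator on the particle space, then
$$\langle X\Psi,AY\Psi\rangle=\mathbb E\big[\,\overline X\,Y\,\langle\psi_\omega,A\psi_\omega\rangle\big]. \tag{7}$$

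**Lemma 2.** *For every unit vector $\Psi\in\mathcal Q$,*
$$\langle\Psi,H^V_\alpha\Psi\rangle+\frac n{2\alpha^2}+\langle\Psi,\tau_n\Psi\rangle=\mathbb E\,\mathcal E_V(\psi_\omega)+\mathbb E\|z_\omega-u_\omega\|^2+\sum_{j\le n}\|p_j\Psi\|^2+\sum_{j>n}\|(a_j+w_j)\Psi\|^2 . \tag{8}$$

*Proof.* By Fubini's theorem, the first term on the right of (6) is
$$\mathbb E\big[\|\nabla\psi_\omega\|^2+\langle\psi_\omega,V\psi_\omega\rangle\big].$$

Let $j\le n$. Then $a_j^\dagger a_j=p_j^2+q_j^2-\frac1{2\alpha^2}$ and $a_j+a_j^\dagger=2q_j$. Moreover $\langle\psi_\omega,w_j\psi_\omega\rangle=-\langle\varphi_j,u_\omega\rangle$, by the definition of $u_\omega$. So, by (7), the $j$-th summand in (6) is
$$\|p_j\Psi\|^2-\frac1{2\alpha^2}+\mathbb E\big[q_j^2-2q_j\langle\varphi_j,u_\omega\rangle\big].$$
Summed over $j\le n$, the expressions in square brackets give
$$\|z_\omega\|^2-2\langle z_\omega,u_\omega\rangle=\|z_\omega-u_\omega\|^2-\|u_\omega\|^2 .$$

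For $j>n$, the $j$-th summand is $\|(a_j+w_j)\Psi\|^2-\|w_j\Psi\|^2$, and $\sum_{j>n}\|w_j\Psi\|^2=\langle\Psi,\tau_n\Psi\rangle$. Adding the three contributions gives (8). ∎

From now on we fix the basis $(\varphi_j)$ and take
$$n=\lfloor\alpha\rfloor ,$$
so that $n\to\infty$ and $n/\alpha^2\to0$.

## 3. The cost of leaving the well

**Lemma 3.** *There are numbers $\delta(\alpha,L)$, with $\lim_{L\to\infty}\lim_{\alpha\to\infty}\delta(\alpha,L)=0$, such that for all $L>0$ and all unit vectors $\Psi\in\mathcal Q$,*
$$\langle\Psi,H^V_\alpha\Psi\rangle\ge e_V+(e_0-e_V)\,\|\mathbf 1_{|x|>3L}\Psi\|^2-\delta(\alpha,L).$$
*In particular, by (2), $E_\alpha\to e_V$.*

*Proof.* Fix a real smooth function $\chi$ supported in the unit ball, with $\|\chi\|=1$. For $y\in\mathbb R^d$ put
$$\Psi_y=L^{-d/2}\chi\Big(\frac{x-y}{L}\Big)\Psi\in\mathcal Q .$$
Every term of $H_\alpha^V$ except the Laplacian commutes with functions of $x$, and $\int\chi\nabla\chi=0$. Therefore
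$$\int\|\Psi_y\|^2dy=1,\qquad\int\langle\Psi_y,H^V_\alpha\Psi_y\rangle\,dy=\langle\Psi,H^V_\alpha\Psi\rangle+\frac{\|\nabla\chi\|^2}{L^2}. \tag{9}$$

If $\Psi_y\neq0$, apply Lemma 2 to $\Psi_y/\|\Psi_y\|$, with a potential $U\in\{V,0\}$ and with the translated basis $\varphi_j(\cdot-y)$. This change of basis replaces $\tau_n$ by $\tau_n(\cdot-y)$. The right side of (8) is at least $e_U$, and $\Psi_y$ is supported in $|x-y|\le L$. Hence, for every $y$,
$$\langle\Psi_y,H^U_\alpha\Psi_y\rangle\ge(e_U-\eta)\|\Psi_y\|^2,\qquad \eta=\frac n{2\alpha^2}+\sup_{|x|\le L}\tau_n(x).$$

For $|y|\le2L$, use this with $U=V$. For $|y|>2L$, the vector $\Psi_y$ is supported in $|x|>L$; use $U=0$, and bound $V$ below by $-\sup_{|x|>L}|V|$. Integrating over $y$ and using (9) gives
$$\langle\Psi,H^V_\alpha\Psi\rangle\ge e_V+(e_0-e_V)\int_{|y|>2L}\|\Psi_y\|^2dy-\delta(\alpha,L),$$
where
$$\delta(\alpha,L)=\eta+\sup_{|x|>L}|V|+\frac{\|\nabla\chi\|^2}{L^2}.$$
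The integral is at least $\|\mathbf 1_{|x|>3L}\Psi\|^2$, because $|x|>3L$ and $|x-y|\le L$ imply $|y|>2L$. Its coefficient is nonnegative by (2). Finally, (5) gives $\eta\to0$ as $\alpha\to\infty$ with $L$ fixed. ∎

## 4. Proof of Theorem 1

We apply the construction of Section 2 to $\Psi=\Psi_\alpha$. The expectation $\mathbb E$ and the random vectors now depend on $\alpha$. Let $P_\alpha$ be the law of $\psi_\omega$, a Borel probability measure on $S$.

**Step 1. The squares tend to zero.** By (2) and (3),
$$\langle\Psi_\alpha,H_\alpha^V\Psi_\alpha\rangle\le e_V+o(1).$$
Since $e_0>e_V$, Lemma 3 gives $\lim_{R\to\infty}\limsup_{\alpha}\|\mathbf 1_{|x|>R}\Psi_\alpha\|=0$. Any finitely many terms of the sequence also have uniformly small tails, so
$$\lim_{R\to\infty}\ \sup_\alpha\|\mathbf 1_{|x|>R}\Psi_\alpha\|=0. \tag{10}$$
Together with (5), this gives $\langle\Psi_\alpha,\tau_n\Psi_\alpha\rangle\to0$.

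Thus the left side of (8) is at most $e_V+o(1)$. On the right side, the first term is at least $e_V$ and the other three are nonnegative. So the first term tends to $e_V$ and the others tend to zero. Using also $\sum_{j>n}\|w_j\Psi_\alpha\|^2=\langle\Psi_\alpha,\tau_n\Psi_\alpha\rangle\to0$, we obtain
$$\int_S\mathcal E_V\,dP_\alpha\to e_V, \tag{11}$$
$$\mathbb E\|z_\omega-u_\omega\|^2+\sum_{j\le n}\|p_j\Psi_\alpha\|^2+\sum_{j>n}\|a_j\Psi_\alpha\|^2\to0. \tag{12}$$

**Step 2. The measure.** By (10), choose radii $R_m$ such that $\|\mathbf 1_{|x|>R_m}\Psi_\alpha\|^2\le4^{-m}$ for all $\alpha$. Define on $S$
$$G(\psi)=\|\nabla\psi\|^2+\sum_{m\ge1}2^m\|\mathbf 1_{|x|>R_m}\psi\|^2 .$$
Each set $\{G\le t\}$ is closed, is bounded in $H^1$, and has uniformly small tails. It is therefore compact, by Rellich's theorem.

By (1) and (11), the integrals $\int\|\nabla\psi\|^2dP_\alpha$ are bounded. By (7), the series in $G$ has $P_\alpha$-integral at most $1$. Hence $P_\alpha(G>t)\le C/t$ with $C$ independent of $\alpha$, and the sequence $(P_\alpha)$ is tight.

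By Prokhorov's theorem, a subsequence converges weakly to a probability measure $P$ on $S$. Since $\mathcal E_V$ is lower semicontinuous and bounded below, (11) gives $\int\mathcal E_V\,dP\le e_V$. But $\mathcal E_V\ge e_V$ everywhere on $S$. So $P(\mathcal M)=1$, and in particular $\mathcal M\ne\emptyset$.

**Step 3. Field operators act as multiplications.** We claim that for every $f\in L^2$,
$$\big\|\big(a(f)-\langle f,u_\omega\rangle\big)\Psi_\alpha\big\|\to0,\qquad\big\|\big(a^\dagger(f)-\langle u_\omega,f\rangle\big)\Psi_\alpha\big\|\to0. \tag{13}$$
Write $f=\sum_jc_j\varphi_j$ and $f_>=\sum_{j>n}c_j\varphi_j$. Then
$$\begin{aligned}a(f)-\langle f,u_\omega\rangle&=\langle f,z_\omega-u_\omega\rangle+i\sum_{j\le n}\overline{c_j}\,p_j+a(f_>),\\ a^\dagger(f)-\langle u_\omega,f\rangle&=\langle z_\omega-u_\omega,f\rangle-i\sum_{j\le n}c_j\,p_j+a^\dagger(f_>).\end{aligned}$$
Apply these operators to $\Psi_\alpha$. By Cauchy–Schwarz, each term on the right other than $a^\dagger(f_>)\Psi_\alpha$ has squared norm at most $\|f\|^2$ times the left side of (12). For the remaining term, the commutation relation gives
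$$\|a^\dagger(f_>)\Psi_\alpha\|^2=\|a(f_>)\Psi_\alpha\|^2+\alpha^{-2}\|f_>\|^2\to0 .$$
This proves (13).

**Step 4. Conclusion.** Since $k+\ell\le2$, the product of field operators in (4) can be written as $B_1B_2$, where each $B_i$ has the form $1$, $a(f)$ or $a^\dagger(g)$. Let $b_i(\psi)$ be $1$, $\langle f,u_\psi\rangle$ or $\langle u_\psi,g\rangle$ accordingly. These are bounded continuous functions on $S$. By (13) and (7), the left side of (4) equals
$$\begin{aligned}\langle B_1^\dagger\Psi_\alpha,AB_2\Psi_\alpha\rangle&=\big\langle\,\overline{b_1(\psi_\omega)}\,\Psi_\alpha,\;A\,b_2(\psi_\omega)\Psi_\alpha\big\rangle+o(1)\\&=\int_S b_1(\psi)\,b_2(\psi)\,\langle\psi,A\psi\rangle\,dP_\alpha(\psi)+o(1).\end{aligned}$$
The integrand is bounded and continuous on $S$. So along the subsequence of Step 2, the integral converges to the right side of (4). ∎

**Remark (density matrices).** Let $\gamma_\alpha=\operatorname{Tr}_{\mathcal F}|\Psi_\alpha\rangle\langle\Psi_\alpha|$, and define $\Gamma_\alpha$ by $\langle f,\Gamma_\alpha g\rangle=\langle\Psi_\alpha,a^\dagger(g)a(f)\Psi_\alpha\rangle$. By (4),
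$$\gamma_\alpha\to\int|\psi\rangle\langle\psi|\,dP,\qquad\Gamma_\alpha\to\int|u_\psi\rangle\langle u_\psi|\,dP$$
in the weak operator topology. The traces converge too. Indeed $\operatorname{Tr}\gamma_\alpha=1$, and (12) gives
$$\operatorname{Tr}\Gamma_\alpha=\sum_j\|a_j\Psi_\alpha\|^2=\mathbb E\|z_\omega\|^2+o(1)=\mathbb E\|u_\omega\|^2+o(1)\to\int\|u_\psi\|^2dP .$$
Positive trace-class operators that converge weakly, and whose traces converge to the trace of the limit, converge in trace norm [D]. So both limits hold in trace norm. In [FOR] this is stated for $\gamma_\alpha$, and weak-$*$ convergence is stated for $\Gamma_\alpha$.

## 5. The binding condition is necessary

This section is not used in the proof of Theorem 1. It shows that the hypothesis cannot be weakened, and it identifies when the hypothesis holds for negative potentials.

**Proposition 4.**

*(a) If $e_V=e_0$, there is a sequence satisfying (3) for which (4) fails with $k=\ell=0$, for every subsequence and every probability measure $P$.*

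*(b) If $V<0$ almost everywhere, then $e_V<e_0$ if and only if $e_V<0$. In particular, Theorem 1 applies to every such $V$, however small, if $e_0<0$ or if $d\le2$.*

*Proof.* (a) Choose $\psi_m\in S\cap H^1$ with $\mathcal E_0(\psi_m)\to e_0$, translated so that $\|\mathbf 1_{|x|\le m}\psi_m\|\le1/m$. Then $\mathcal E_V(\psi_m)\to e_0=e_V$. Since $E_\alpha\to e_V$ by Lemma 3, the states $\psi_m\otimes\xi(u_{\psi_m})$ with $\alpha=m$ satisfy (3).

Take $A=\mathbf 1_{|x|\le R}$. The left side of (4) tends to $0$ for every $R$. For any probability measure $P$, the right side tends to $1$ as $R\to\infty$.

(b) Since $\mathcal E_0(\psi)\le\|\nabla\psi\|^2$, dilation gives $e_0\le0$. If $e_0=0$, the equivalence is trivial. If $e_0<0$, then $e_V<0$ by (2), and we must show that $e_V<e_0$.

Put $c=|e_0|/2$, and take a minimizing sequence $(\psi_m)$ for $\mathcal E_0$ with $\mathcal E_0(\psi_m)\le-c$. The function $W(x)=\langle v_x,v_0\rangle$ satisfies $|W|\le\|v\|^2$. It tends to zero at infinity, as one sees by approximating $v$ with compactly supported functions. We have
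$$c\le\|u_{\psi_m}\|^2=\iint|\psi_m(x)|^2\,W(x-x')\,|\psi_m(x')|^2\,dx\,dx' .$$
After translating $\psi_m$, we may therefore assume $\int W|\psi_m|^2\ge c$. Let $K$ be a ball outside which $|W|\le c/2$. Then $\int_K|\psi_m|^2\ge c/(2\|v\|^2)$.

By (1) and Rellich's theorem, a subsequence converges in $L^2(K)$ to some $\psi\ne0$. Since $V<0$,
$$e_V\le\lim_m\Big(\mathcal E_0(\psi_m)+\int_KV|\psi_m|^2\Big)=e_0+\int_KV|\psi|^2<e_0 .$$

Finally, if $d\le2$, there are $H^1$ functions equal to $1$ on the unit ball with arbitrarily small Dirichlet integral. After normalization they give $e_V<0$. ∎

Case (a) does occur with $V<0$ and $v\ne0$. Take $d=3$, let $V(x)=-\frac1{16}(1+|x|^2)^{-1}$, and let $v$ be supported in the unit ball with $\|v\|\le1/8$. Then both $|V(x)|$ and $|W(x)|$ are at most $1/(16|x|^2)$. Hardy's inequality,
$$\int\frac{|\psi(x)|^2}{|x-x'|^2}\,dx\le4\|\nabla\psi\|^2,$$
gives $\mathcal E_V(\psi)\ge\frac12\|\nabla\psi\|^2>0$ on $S$. So $e_V=e_0=0$ and $\mathcal M$ is empty. Such coupling thresholds for regular interactions are known; see for example [IM].
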